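# Paley's theorem and Paley's conjecture for iterates of inner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an inner function fixing $0$, not a rotation, and let $F=\sum a_nf^n$, where $f^n$ is the $n$-th iterate and $\sum|a_n|=\infty$. We prove that $F$ takes every value outside a set of logarithmic capacity zero infinitely often near every boundary point. For finite Blaschke products there are no exceptional values, which is the analogue of Paley's conjecture on lacunary series. For general inner functions that analogue is false: any closed set of capacity zero not containing $0$ can be omitted. On the circle there are never exceptional values. If $a_n\to0$, then for every such $f$ the series converges to any prescribed number on a set of Hausdorff dimension one. We also prove a Peano curve theorem for all such $f$.

## 1. Introduction

Throughout, $f$ is an inner function on the unit disc $\mathbb D$, with $f(0)=0$, which is not a rotation. We write $f^n$ for its $n$-th iterate, $f^0=\mathrm{id}$, and
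$$F=\sum_{n\ge1}a_nf^n,\qquad F_N=\sum_{n=1}^Na_nf^n .$$
The series is assumed to converge locally uniformly in $\mathbb D$. This is automatic for bounded coefficients.

Three classical theorems describe the values of a Hadamard lacunary series $\sum a_nz^{k_n}$.

* **Paley's theorem** (Weiss [W]). If $a_n\to0$ and $\sum|a_n|=\infty$, the series converges to any given number at some point of the unit circle $\mathbb T$.
* **Peano curves** (Kahane–Weiss–Weiss [KWW]). If $\sum|a_n|$ converges slowly enough, the image of $\mathbb T$ contains a disc.
* **Paley's conjecture** (Murai [M]). If $\sum|a_n|=\infty$, the sum takes every value infinitely often in $\mathbb D$.

### Previous results for iterates

For arbitrary inner $f$, Nicolau [N] proved that the series converges almost everywhere on $\mathbb T$ exactly when $\sum|a_n|^2<\infty$, and that $F$ is bounded exactly when $\sum|a_n|<\infty$. A central limit theorem, a Berry–Esseen bound and a law of the iterated logarithm are also known [NS, CFLQ, KT].

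Results on prescribed values have been confined to *finite Blaschke products*. For these, Donaire and Nicolau [DN] proved Paley's theorem. They also proved the Peano property when $|a_n|=o(\sum_{k>n}|a_k|)$. Kakaroumpas and Soler i Gibert [KS] showed that the set of points in Paley's theorem has dimension one.

These proofs use smoothness and bounded distortion on $\mathbb T$, whereas a general inner function can be discontinuous at every point of $\mathbb T$. To my knowledge, the analogue of Murai's theorem was unknown even for finite Blaschke products other than monomials.

### New results

A *cap* is a set $D\cap\mathbb D$, where $D$ is an open disc centred on $\mathbb T$. *Polar* means of logarithmic capacity zero.

**Theorem 1 (values in the disc).**

(a) *If $\sum|a_n|=\infty$, there is a polar set $E$ such that $F$ takes every value $w\notin E$ infinitely often in every cap.*

(b) *If moreover $f$ is a finite Blaschke product, one can take $E=\varnothing$.*

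(c) *Let $(a_n)$ be any bounded sequence and let $K\subset\mathbb C$ be any closed polar set with $0\notin K$. There is an inner function $f$, fixing $0$ and not a rotation, such that $F(\mathbb D)\cap K=\varnothing$.*

Parts (a) and (b) allow unbounded coefficients.

Let $A(w)$ be the set of $\xi\in\mathbb T$ with the following three properties: every $f^n$ has a nontangential limit $f^n(\xi)$ of modulus one; $\sum a_nf^n(\xi)$ converges to $w$; and $F$ has nontangential limit $w$ at $\xi$.

**Theorem 2 (values on the circle).** *Let $f$ be any inner function as above, and let $I\subset\mathbb T$ be an open arc.*

(a) *If $a_n\to0$ and $\sum|a_n|=\infty$, then $\dim(A(w)\cap I)=1$ for every $w\in\mathbb C$.*

(b) *For every $\varepsilon\in(0,1)$ there is $\gamma>0$, depending only on $\varepsilon$ and $|f'(0)|$, with the following property. Suppose that $t_n=\sum_{k>n}|a_k|$ is positive and finite for all $n$, and that $\limsup|a_n|/t_n<\gamma$. Then $\dim(A(w)\cap I)\ge1-\varepsilon$ for all $w$ in some disc. If $|a_n|/t_n\to0$, the dimension equals $1$ for all $w$ in some disc.*

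For example, for a suitable $f$ the function $\sum f^n/n$ omits every nonzero Gaussian integer, yet has each of them as a boundary value on a set of dimension one. Part (b) covers the Weierstrass-type series $\sum a^nf^n$ with $|a|<1$ close to $1$. These fall outside the hypothesis of [DN] even for finite Blaschke products.

Finally, we answer the question in [KS, §5] of whether square summability allows a better Hausdorff gauge. It does not.

**Proposition 3.** *Let $f$ be a finite Blaschke product and let $\varphi$ be a Hausdorff gauge with $\varphi(t)=o(t^s)$ as $t\to0$ for all $s<1$. There is a sequence $(a_n)\notin\ell^1$, lying in $\ell^p$ for all $p>1$, such that for every $w$*
$$\mathcal H^\varphi\Big\{\xi\in\mathbb T:\sum a_nf^n(\xi)=w\Big\}=0 .$$

For Theorem 2 we replace nested arcs by Brownian paths, steered from one level set $\{|f^n|=1/2\}$ to another. Cutting the series where its coefficients are small is Weiss's idea [W]. The lower bound for a single block is a version of [N, Lemma 3.3]. Related stopping-time constructions for Bloch functions appear in [R].

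Theorem 1(a) combines this steering with hitting estimates. Part (b) is a descent argument using Montel's theorem, and part (c) is a fixed point argument.

## 2. Preliminaries

We use standard facts about planar Brownian motion, in particular conformal invariance [D], and the following results.

* A nonconstant inner function omits only a polar subset of $\mathbb D$. A nonconstant bounded holomorphic function cannot have radial limits in a given polar set on a set of positive measure [CL].
* If a bounded holomorphic function, or more generally a Bloch function, has a limit along a curve ending at $\xi\in\mathbb T$, it has the same nontangential limit (Lindelöf; Lehto–Virtanen [LV]).
* If $(a_n)$ is bounded, then $F$ is a Bloch function [N, Theorem 4.5].
* A holomorphic function on $\mathbb D$ omitting $0$ and $1$ cannot tend uniformly to $0$ along a sequence of arcs whose diameters are bounded below. This is the theorem on Koebe arcs of normal functions [BS]. By conformal mapping it also holds on caps.

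Let $m$ be normalized Lebesgue measure on $\mathbb T$. Put $\lambda=|f'(0)|<1$, $\theta=(1+\lambda)/2$ and $q=\theta^{1/4}$. The positive constants $c,C,p$ depend only on $\lambda$.

The Schwarz–Pick lemma gives $|f(z)|\le|z|(|z|+\lambda)/(1+\lambda|z|)$, and hence
$$\frac{|f(z)|}{1-|f(z)|}\le\theta\,\frac{|z|}{1-|z|}.\tag{1}$$
Let $\Gamma_n=\{z\in\mathbb D:|f^n(z)|=1/2\}$. By (1),
$$\begin{aligned}1-|f^k(z)|&\le\theta^{n-k}&&\text{if }z\in\Gamma_n,\ 0\le k\le n,\\ |f^k(z)|&\le\theta^{k-n}&&\text{if }|f^n(z)|\le1/2,\ k\ge n.\end{aligned}\tag{2}$$

**Lemma 4.** *Let $S=\sum_{k=0}^{n-1}b_kf^k$ and $\|b\|^2=\sum|b_k|^2$. On $(\mathbb T,m)$,*
$$m(|S|>t\|b\|)\le4e^{-ct^2},\qquad\|S\|_4\le C\|b\|,\qquad\|S\|_2\ge\|S-\mathbb E[S\mid f^n]\|_2\ge c\|b\|.$$

*Proof.* We use the decomposition of [CFLQ]. Put $\alpha=\overline{f'(0)}$ and $Y_k=f^k-\alpha f^{k+1}$. The map $f$ preserves $m$, and for integers $j$ the integral $\int\xi\,\overline{f(\xi)}^{\,j}dm$ equals $\alpha$ if $j=1$ and $0$ otherwise. Thus $\mathbb E[Y_k\mid f^{k+1}]=0$. Also $|Y_k|\le2$ and $\|Y_k\|_2^2=1-\lambda^2$.

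With $\beta_{-1}=0$ and $\beta_k=b_k+\alpha\beta_{k-1}$ we have
$$S=\sum_{k<n}\beta_kY_k+\alpha\beta_{n-1}f^n,\qquad\|b\|/2\le\|\beta\|\le\|b\|/(1-\lambda).$$
Read backwards, this is a sum of martingale differences. Azuma's inequality gives the first two estimates, and orthogonality gives the third. ∎

Let $B_t$ be Brownian motion started at $z\in\mathbb D$, with exit time $\zeta$ from $\mathbb D$. Then $Z_k(t)=f^k(B_t)$ is a bounded martingale with limit $Z_k(\zeta)=f^k(B_\zeta)\in\mathbb T$. Since $f^k$ is inner, $Z_k$ is a time-changed Brownian motion run until it exits $\mathbb D$. In particular,
$$\mathbb E_z|Z_k(\zeta)-Z_k(0)|^2=1-|f^k(z)|^2.\tag{3}$$
Let $\tau_n$ be the hitting time of $\Gamma_n$. If $|f^n(z)|\le1/2$, then $\tau_n\le\tau_{n+1}<\zeta$ almost surely.

For a bounded nonzero sequence $(a_k)$ define
$$\omega(n)=\sum_k|a_k|q^{|n-k|}.$$
Then $|a_n|\le\omega(n)$ and $q\le\omega(n+1)/\omega(n)\le1/q$. If $a_n\to0$, then $\omega(n)\to0$.

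**Lemma 5 (one step).** *Let $1\le n<n'$, $z\in\Gamma_n$, $|v|=1$ and $\tau=\tau_{n'}$. With $\mathbb P_z$-probability at least $p$, all of the following hold:*

(i) $|Z_k(t)-Z_k(0)|\le Cq^{n-k}$ *for $0\le k<n$ and $t\le\tau$;*

(ii) $|F(B_t)-F(z)|\le C\sum_{k=n}^{n'-1}\omega(k)$ *for $t\le\tau$;*

(iii) $\operatorname{Re}\big(v(F(B_\tau)-F(z))\big)\ge c\big(\sum_{k=n}^{n'-1}\omega(k)^2\big)^{1/2}-C(\omega(n)+\omega(n'))$.

*Proof.* Put $\sigma^2=\sum_{n\le k<n'}|a_k|^2$ and $S=v\sum_{n\le k<n'}a_kf^{k-n}$. Let
$$X=\operatorname{Re}S(Z_n(\zeta))-\operatorname{Re}S(Z_n(0)).$$
The law of $Z_n(\zeta)$ has density between $1/3$ and $3$ with respect to $m$. Since $S(0)=0$, the variance of $\operatorname{Re}S$ under $m$ is $\|S\|_2^2/2$. Lemma 4 therefore gives
$$\mathbb EX=0,\qquad\mathbb EX^2\ge c\sigma^2,\qquad\mathbb EX^4\le C\sigma^4.$$
By Hölder's inequality $\mathbb EX^+=\frac12\mathbb E|X|\ge c\sigma$. The Paley–Zygmund inequality yields $\mathbb P(X\ge c\sigma)\ge3p$ for suitable $c,p$.

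By (2), (3) and Doob's inequality, (i) fails with probability at most $2C^{-2}\sum_{k<n}q^{2(n-k)}$. This is at most $p$ for large $C$.

The strong Markov property at $\tau$, with (2) and (3), gives $\mathbb E|Z_k(\zeta)-Z_k(\tau)|\le2q^{n'-k}$ for $k<n'$. So, outside an event of probability at most $p$,
$$\sum_{k<n'}|a_k|\,|Z_k(\zeta)-Z_k(\tau)|\le C\omega(n').$$

With probability at least $p$ all three good events occur. In that case, up to time $\tau$, the terms of $F$ with $k<n$ change in total by at most $C\omega(n)$. By (2), those with $k\ge n'$ change by at most $2\omega(n')$. The remaining terms change by at most $2\sum_{n\le k<n'}|a_k|$. This proves (ii), and also (iii) with $\sigma$ in place of the square root.

Finally, for $n\le l<n'$,
$$\omega(l)\le\sum_{n\le k<n'}|a_k|q^{|l-k|}+q^{l-n}\omega(n)+q^{n'-l}\omega(n').$$
Taking $\ell^2$ norms gives $(\sum_{l=n}^{n'-1}\omega(l)^2)^{1/2}\le C(\sigma+\omega(n)+\omega(n'))$, which completes (iii). ∎

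## 3. Steered paths and the proof of Theorem 2

In this section $a_n\to0$. Put $R(n)=\sum_{k\ge n}\omega(k)$. This is infinite exactly when $\sum|a_n|=\infty$.

Fix a large integer $L$. Constants $C_L$ depend only on $L$ and $\lambda$. For $j\ge1$, let $n_j$ minimize $\omega$ over the integers in $[2jL,2jL+L)$. Write
$$\omega_j=\omega(n_j),\qquad s_j=\sum_{n_j\le k<n_{j+1}}\omega(k),\qquad R_j=R(n_j).$$
Since $n_{j+1}-n_j<3L$, we have $s_j\le C_L\omega_j$. By the choice of $n_j$,
$$\omega_j\le(s_{j-1}+s_j)/L\qquad(j\ge2).\tag{4}$$

Fix a target $w$, an index $i_0$ and a point $z_{i_0}\in\Gamma_{n_{i_0}}$. Given $z_j\in\Gamma_{n_j}$, put $d_j=|F(z_j)-w|$. Choose $|v|=1$ with $v(w-F(z_j))=d_j$, taking $v=1$ if $d_j=0$. Run Brownian motion from $z_j$ until it hits $\Gamma_{n_{j+1}}$, conditioned on (i)–(iii) of Lemma 5, and call its endpoint $z_{j+1}$. The concatenation of these pieces is a *steered path*.

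Let $\Delta=F(z_{j+1})-F(z_j)$. By Lemma 5 and the Cauchy–Schwarz inequality,
$$|\Delta|\le Cs_j,\qquad\operatorname{Re}(v\Delta)\ge3\eta s_j-C(\omega_j+\omega_{j+1}),\qquad\text{where }\eta=\frac{c}{3\sqrt{3L}}.$$
If $d_j>0$, then
$$d_{j+1}=|d_j-v\Delta|\le d_j-\operatorname{Re}(v\Delta)+\frac{|\Delta|^2}{2d_j}.$$
Choose $\Lambda=\Lambda(L,\lambda)$ so that the last term is at most $\eta s_j$ whenever $d_j>\Lambda\omega_j$. Call $j$ a *return* if $d_j\le\Lambda\omega_j$. Using $d_{j+1}\le d_j+Cs_j$ at returns, we obtain for every $j$
$$d_{j+1}\le d_j-2\eta s_j+C(\omega_j+\omega_{j+1})+C_L\omega_j\mathbf 1_{\{j\text{ is a return}\}}.$$

Since $\eta$ has order $L^{-1/2}$, we have $4C/L\le\eta$ for $L\ge L_0(\lambda)$. Assume this from now on. Summing and using (4), we get for $i_0\le i\le j$
$$d_j+\eta\sum_{l=i}^{j-1}s_l\le d_i+C(\omega_i+\omega_j)+C_L\sum_{\substack{i\le l<j\\ l\text{ a return}}}\omega_l.\tag{5}$$

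With the constants in (5), put $\Lambda'=\Lambda+C+C_L$. Call the start *admissible* if
$$d_{i_0}\le\eta R_{i_0}/2\qquad\text{and}\qquad\Lambda'\omega_i<\eta R_i/2\ \text{ for all }i\ge i_0 .$$
When $R=\infty$, every start is admissible.

**Lemma 6.** *Along every steered path with admissible start, $d_j\to0$. If $R=\infty$, then $\sum_{j\text{ a return}}\omega_j=\infty$. If $R<\infty$ and $\omega(n)=o(R(n))$, then $d_j=o(R_j)$.*

*Proof.* If $R=\infty$, letting $j\to\infty$ in (5) shows that the sum over returns diverges.

Suppose $R<\infty$. If there were no return, (5) would give $\eta R_{i_0}\le d_{i_0}+C\omega_{i_0}$. If there were a last return $i$, it would give $\eta R_i\le\Lambda'\omega_i$. Both contradict admissibility.

So there are always infinitely many returns. For large $j$, let $i\le j$ be the latest one. Then $i\to\infty$ as $j\to\infty$, and
$$d_j+\eta\sum_{l=i}^{j-1}s_l\le\Lambda'\omega_i+C\omega_j\to0.$$
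Under the last hypothesis of the lemma the right side is $o(R_i)$, and the sum equals $R_i-R_j$. Hence $R_j/R_i\to1$ and $d_j=o(R_j)$. ∎

**Lemma 7.** *Every steered path with admissible start converges to a point $\xi\in A(w)$, and $|\xi-z_j|\le Cq^{n_j}$. The set of these endpoints has dimension at least $1-C/L$.*

*Proof.* Let $0\le k<n_j$. Summing (i) over the pieces after $z_j$, we see that $f^k$ stays within $Cq^{n_j-k}$ of $f^k(z_j)$ on the rest of the path. So each $f^k$ has a limit along the path, and by (2) this limit is unimodular. The case $k=0$ gives the endpoint $\xi$. By Lindelöf's theorem the other limits are the nontangential limits $f^k(\xi)$.

For $n_j\le N<n_{j+1}$, the same estimate and (2) give
$$\Big|\sum_{k\le N}a_kf^k(\xi)-F(z_j)\Big|\le C\omega_j+s_j\to0.$$
Thus the series converges to $w$ at $\xi$. By (ii), $F\to w$ along the path. Since $F$ is a Bloch function, $\xi\in A(w)$.

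Now let $J$ be an arc with centre $x$ and small length $r$. Let $j$ be the least index with $q^{n_j}\le r$. As $n_{j-1}\ge2(j-1)L$, we have $p^{-j}\le p^{-1}r^{-C/L}$. If $\xi\in J$, then $z_j\in D(x,Cr)$.

Each conditioning event has probability at least $p$. Hence the law of the steered path up to $z_j$ has density at most $p^{-j}$ with respect to ordinary Brownian motion from $z_{i_0}$ stopped at $\tau_{n_j}$.

Ordinary Brownian motion from $z_{i_0}$ visits $D(x,Cr)$ before $\zeta$ with probability $O(r)$. Indeed, after such a visit it exits through $\mathbb T\cap D(x,2Cr)$ with probability bounded below. Therefore $\mathbb P(\xi\in J)=O(r^{1-C/L})$, and the mass distribution principle applies. ∎

**Proof of Theorem 2.** Take a radius ending in the middle third of $I$ along which $|f^n|\to1$. By (2), it meets $\Gamma_n$ within distance $\theta^n$ of its endpoint. So for every $L$ and all large $i_0$ we can choose $z_{i_0}$ such that all the endpoints in Lemma 7 lie in $I$.

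(a) Every start is admissible. Apply Lemma 7 and let $L\to\infty$.

(b) Suppose that $|a_k|\le\gamma t_k$ for $k\ge k_0$, where $1+\gamma\le q^{-1/2}$. Then $t_{k-1}\le(1+\gamma)t_k$ for these $k$. It follows that $q^n=o(t_n)$, and that $|a_k|\le\gamma(1+\gamma)^{|n-k|}t_n$ for $k,n\ge k_0$. Since $t_n\le R(n)$,
$$\limsup\omega(n)/R(n)\le C\gamma.$$
Choose $L$ so that Lemma 7 gives dimension at least $1-\varepsilon$. Then choose $\gamma$ with $C\gamma<\eta/(2\Lambda')$. For large $i_0$, the start is admissible for every $w$ in the disc $|w-F(z_{i_0})|\le\eta R_{i_0}/2$. This proves the first assertion.

If $|a_n|/t_n\to0$, then $\omega(n)=o(R(n))$. Fix $w$ in the disc just found and one steered path towards $w$, ending at $\xi\in I$. For $n_j\le n<n_{j+1}$, its piece from $z_j$ to $z_{j+1}$ contains a point $y_n\in\Gamma_n$. We have $y_n\to\xi$, and by Lemma 6
$$|F(y_n)-w|\le d_j+Cs_j=o(R(n)).$$
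Now take any other block length $L'\ge L_0$. If $n$ is a sufficiently large block endpoint for $L'$, then $y_n$ is an admissible start for $L'$ and the same $w$, and all the resulting endpoints lie in $I$. So $\dim(A(w)\cap I)\ge1-C/L'$. Let $L'\to\infty$. ∎

## 4. Proof of Theorem 1(a)

It suffices to show that the closed set $\mathbb C\setminus F(U)$ is polar for each cap $U=D\cap\mathbb D$. We can then take $E$ to be the union of these sets over a countable family of caps such that every cap contains a member of the family. Values outside $E$ are taken infinitely often because every cap contains infinitely many disjoint caps.

Suppose instead that $F$ omits on $U$ a compact set $K$ of positive capacity. By conformal invariance,
$$F(B_t)=W_{T(t)},\qquad T(t)=\int_0^t|F'(B_s)|^2ds,$$
where $W$ is a planar Brownian motion. If $T(\zeta)<\infty$, we continue $W$ independently after that time.

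### Case 1: $\sum|a_n|^2=\infty$

Almost surely $W$ visits $K$ at arbitrarily large times. With positive probability, $B_t\in U$ for all $t$ near $\zeta$. On that event we must have $T(\zeta)<\infty$. Hence the bounded harmonic function
$$u(z)=\mathbb P_z\big(F(B_t)\text{ has a finite limit as }t\uparrow\zeta\big)$$
is positive.

The series $G_n=\sum_{k\ge n}a_kf^{k-n}$ converges locally uniformly on $f^n(\mathbb D)$. This set has polar complement in $\mathbb D$, so it contains almost every circle $|z|=r<1$. By the maximum principle, $G_n$ converges locally uniformly on $\mathbb D$.

Since $F=F_{n-1}+G_n\circ f^n$, conformal invariance gives $u=u_n\circ f^n$, where $u_n$ is defined like $u$ with $G_n$ in place of $F$. The harmonic functions $u_n:\mathbb D\to[0,1]$ are equicontinuous at $0$, and $f^n(z)\to0=f^n(0)$. So $u$ is constant. By Lévy's zero–one law $u\equiv1$, and then $u_n\equiv1$.

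The Brownian limits of $F$ and $G_n$ are almost surely functions $F^*$ and $G_n^*$ of the exit point. Indeed, the probability that such a limit lies in a given Borel set is a bounded harmonic function of the starting point, hence a Poisson integral. Thus
$$F^*=F_{n-1}+G_n^*\circ f^n\quad\text{a.e. on }\mathbb T.$$

Let $\xi$ have law $m$, and let $\xi'$ be a conditionally independent copy of $\xi$ given $f^n(\xi)$. Then $\xi'$ has law $m$ and $f^n(\xi')=f^n(\xi)$. Consequently
$$X:=F_{n-1}(\xi)-F_{n-1}(\xi')=F^*(\xi)-F^*(\xi').$$
Put $\sigma_n^2=\sum_{k<n}|a_k|^2$. Lemma 4 gives $\mathbb E|X|^2\ge c\sigma_n^2$ and $\mathbb E|X|^4\le C\sigma_n^4$. By the Paley–Zygmund inequality,
$$c\le\mathbb P(|X|\ge c\sigma_n)\le2\,m(|F^*|\ge c\sigma_n/2).$$
The right side tends to $0$, a contradiction.

### Case 2: $\sum|a_n|^2<\infty$

Now $a_n\to0$ and $R=\infty$. Since $K$ has positive capacity, it carries a probability measure $\nu$ with
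$$C_\nu:=\sup_x\int\log^+\frac1{|x-y|}\,d\nu(y)<\infty.$$
Choose $w\in K$ and $c_1>0$ such that $\nu(D(w,r))\ge c_1r^2$ for all small $r$. This is possible for $\nu$-almost every $w$, by differentiation of area with respect to $\nu$.

Take $L=L_0$ and fix one steered path towards $w$ that ends in $\frac12D$, the concentric disc of half the radius. We have $\omega_j\to0$, and by Lemma 6 the sum of $\omega_j$ over the returns diverges. So there are arbitrarily small dyadic numbers $\delta$ for which at least $3\delta^{-1/2}$ returns satisfy $\delta\le\omega_j<2\delta$. Among these returns we can select
$$j_0<j_1<\dots<j_M\qquad\text{with }j_0\ge\delta^{-1/2},\quad M\ge\delta^{-1/2}.$$

Start an *unconditioned* Brownian motion at $z=z_{j_0}$, and put $r=2\Lambda\delta$. For small $\delta$ we have $z\in\frac12D$, $3r\le1$ and $|F(z)-w|\le r$. Consider three events.

* $\mathcal E_1$: $W$ hits $K\cap\overline D(w,r)$ before leaving $D(w,4r)$.
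* $\mathcal E_2$: $B$ leaves $D$ before time $\zeta$.
* $\mathcal E_3$: $F(B_t)\in D(w,4r)$ for all $t<\zeta$.

Since $F$ omits $K$ on $U$, we have $\mathcal E_1\subset\mathcal E_2\cup\mathcal E_3$.

To estimate $\mathbb P(\mathcal E_1)$, consider the potential
$$x\mapsto\int_{\overline D(w,r)}\log\frac{3r}{|x-y|}\,d\nu(y).$$
It is harmonic off $K\cap\overline D(w,r)$, bounded on $\overline D(w,4r)$, and at most $C_\nu$. It is nonpositive on $|x-w|=4r$, and at least $c_1r^2\log\frac32$ at $F(z)$. Optional stopping gives $\mathbb P(\mathcal E_1)\ge c_2\delta^2$, with $c_2>0$ independent of $\delta$.

By Doob's inequality and (2), $\mathbb P(\mathcal E_2)=O(1-|z|)=O(\theta^{j_0})$.

For $\mathcal E_3$, fix $N$ with $c\sqrt N-4C>16\Lambda$, where $c,C$ are the constants of Lemma 5(iii). Apply that lemma with $n=n_{j_l}$ and $n'=n_{j_{l+N}}$. From any point of $\Gamma_n$, with probability at least $p$, the value of $F$ changes by more than $16\Lambda\delta=8r$ by time $\tau_{n'}$. The strong Markov property, used for $l=0,N,2N,\dots$, gives $\mathbb P(\mathcal E_3)\le(1-p)^{\lfloor M/N\rfloor}$.

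Both upper bounds are exponentially small in $\delta^{-1/2}$. For small $\delta$ this contradicts $\mathbb P(\mathcal E_1)\ge c_2\delta^2$. ∎

## 5. Proof of Theorem 1(b)

Let $f$ be a finite Blaschke product of degree $d\ge2$, so that $|f'|>1$ on $\mathbb T$. Choose $h>0$ so small that the annulus $\mathcal A=\{e^{-4h}<|u|<e^{4h}\}$ contains no pole or critical value of $f$, and $|f'|\ge\kappa>1$ on $\mathcal A$. By Schwarz's lemma and reflection, $f^{-1}(\mathcal A)\subset\mathcal A$. Hence every iterate is an unbranched covering over $\mathcal A$.

An *$n$-chart* is a holomorphic map $\phi$ from the strip $|\operatorname{Im}t|<4h$ into $\mathcal A$ such that
$$f^{n+1}(\phi(t))=e^{it}.$$
Whenever $f^{n+1}(z)=e^{it_0}$ with $t_0$ in the strip, there is an $n$-chart with $\phi(t_0)=z$. A chart maps $\mathbb R$ onto $\mathbb T$ and the upper half of the strip into $\mathbb D$. By the chain rule,
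$$|(f^k\circ\phi)'|\le e^{4h}\kappa^{k-n-1}\qquad(0\le k\le n).\tag{6}$$

Fix $\rho>1$ close to $1$, with $\rho^3<\kappa$. Call $n$ *dominant* if $a_n\ne0$ and $|a_k|\le\rho^{n-k}|a_n|$ for all $k\le n$. If $a_n\neq0$, an index $k\le n$ maximizing $\rho^k|a_k|$ is dominant, and $|a_n|\le\rho^{k-n}|a_k|$. Therefore
$$\sum_{n\text{ dominant}}|a_n|=\infty.\tag{7}$$

For a dominant $n$ and an $n$-chart $\phi$, put
$$g_\phi(t)=\frac{F_n(\phi(t+2\pi))-F_n(\phi(t))}{a_n}.$$
By (6), these functions are uniformly bounded on the strip. For $k>n$ the function $f^k\circ\phi$ is $2\pi$-periodic. So the whole tail of the series cancels, however large its coefficients are:
$$F(\phi(t+2\pi))-F(\phi(t))=a_ng_\phi(t)\qquad(0<\operatorname{Im}t<4h).\tag{8}$$

**Lemma 8.** *If $\rho$ is close enough to $1$, no sequence of functions $g_\phi$, with $n\to\infty$ through dominant indices, tends to $0$ locally uniformly.*

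*Proof.* Suppose that one does. Passing to a subsequence, assume that $a_{n-j}/a_n\to b_j$ for each $j\ge0$. Then $b_0=1$ and $|b_j|\le\rho^j$.

Fix $M\ge0$ and let $Q=\sum_{j=0}^Mb_jf^{M-j}$. Let $\xi,\xi'\in\mathbb T$ satisfy $f^{M+1}(\xi)=f^{M+1}(\xi')$. The map $f^{n-M}\circ\phi$ takes $[0,2\pi d^{M+1})$ bijectively onto $\mathbb T$. The preimages $t,t'$ of $\xi,\xi'$ differ by a bounded multiple of $2\pi$. Hence
$$\big(F_n(\phi(t))-F_n(\phi(t'))\big)/a_n\to0.$$
For $M<j<n$, the curve $f^{n-j}\circ\phi$ has length at most $2\pi\kappa^{M-j}$ on that interval. By dominated convergence,
$$|Q(\xi)-Q(\xi')|\le2\pi\sum_{j>M}|b_j|\kappa^{M-j}.$$
The same bound therefore holds for $|Q-\mathbb E[Q\mid f^{M+1}]|$. Lemma 4 and the Cauchy–Schwarz inequality give
$$\sum_{j\le M}|b_j|^2\le C_0\sum_{j>M}|b_j|^2\kappa^{M-j},$$
where $C_0$ depends only on $\lambda$ and $\kappa$.

Put $s=\rho^{-3}$, multiply by $s^M$ and sum over $M\ge0$. After dividing by $\sum|b_j|^2s^j\in[1,\infty)$ we obtain
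$$\frac1{1-s}\le\frac{C_0}{s\kappa-1}.$$
This is false when $\rho$ is close to $1$. ∎

Fix such a $\rho$. Let $\Sigma=[-\pi,\pi]+2ih$, and define rectangles
$$V=\{|\operatorname{Re}t|<4\pi,\ h<\operatorname{Im}t<3h\},\qquad V'=\{|\operatorname{Re}t|<7\pi,\ 0<\operatorname{Im}t<4h\}.$$

**Lemma 9 (descent).** *Fix $w$. There is $c_0>0$ such that the following holds for all large dominant $n$. If $\phi$ is an $n$-chart, $t_0\in\Sigma$, and $F\circ\phi$ omits $w$ on $V'$, then*
$$\inf_V|F\circ\phi-w|\le|F(\phi(t_0))-w|-c_0|a_n|.$$

*Proof.* Otherwise there is a sequence of such data, with $n\to\infty$, for which $\Psi=(F\circ\phi-w)/a_n$ satisfies
$$\inf_V|\Psi|\ge|\Psi(t_0)|-\epsilon,\qquad\epsilon\to0.$$
By Lemma 8 we may assume that $g_\phi\to g\not\equiv0$. By (8), $\Psi(t+2\pi)-\Psi(t)=g_\phi(t)$. So we reach a contradiction if we show that $\Psi-\Psi(t_0)\to0$ locally uniformly on $V$ along a subsequence. There are two cases.

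Suppose that $\beta=|\Psi(t_0)|$ is bounded below. Take the branch of $\log(\Psi/\Psi(t_0))$ vanishing at $t_0$. Its real part is eventually at least $-2\epsilon/\beta$ on $V$. By the Borel–Carathéodory inequality it is $O(\epsilon/\beta)$ on compact subsets of $V$. Hence $\Psi-\Psi(t_0)=O(\epsilon)$ there.

Suppose instead that $\Psi(t_0)\to0$. By (8), both $\Psi$ and $\Psi+g_\phi$ are zero-free on $V$. So on each compact subset of $V\setminus g^{-1}(0)$, the functions $-\Psi/g_\phi$ eventually omit $0$, $1$ and $\infty$. By Montel's theorem, a subsequence of the $\Psi$ converges locally uniformly on this connected open set, either to a holomorphic function or to $\infty$. The maximum principle, applied to $\Psi$ or to $1/\Psi$, extends the convergence to $V$. Since $\Psi$ is zero-free and $\Psi(t_0)\to0$, Hurwitz's theorem shows that the limit is $0$. ∎

Now suppose that $F$ omits $w$ on a cap $U$.

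*Step 1: a function omitting two values.* By (6) and Lemma 8, there are a dominant $n$ and an $n$-chart $\phi$ with $\phi(V')\subset U$ and $g_\phi\not\equiv0$. Choose $x\in(-\pi,\pi)$ with $g_\phi(x)\ne0$.

On a small disc $D_1$ centred at $\phi(x)$, the function $\chi=a_ng_\phi\circ\phi^{-1}$ is holomorphic and bounded away from $0$ and $\infty$. By (8),
$$H=(w-F)/\chi$$
omits $0$ and $1$ on the cap $U_1=D_1\cap\mathbb D\subset U$.

*Step 2: localization.* By the theorem on Koebe arcs applied to $H$, there is $\epsilon>0$ such that every arc in $U_1$ on which $|F-w|<\epsilon$ has diameter less than a quarter of the radius of $D_1$.

By the theorems of Montel and Hurwitz applied to the functions $H\circ\phi$, there is $\epsilon'\in(0,\epsilon)$ with the following property. For every chart $\phi$ with $\phi(V')\subset U_1$ and every $t_0\in\Sigma$,
$$|F(\phi(t_0))-w|\le\epsilon'\quad\Longrightarrow\quad|F\circ\phi-w|<\epsilon\text{ on }V.\tag{9}$$

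By Theorem 1(a), the image of every cap is dense. So there is $z_0\in\frac14D_1\cap\mathbb D$ with $|F(z_0)-w|<\epsilon'$. Let $\Omega$ be the component of $\{z\in\mathbb D:|F(z)-w|<\epsilon\}$ containing $z_0$. The choice of $\epsilon$ gives $\Omega\subset\frac12D_1$.

*Step 3: descent.* For large $n$ put
$$\mu_n=\min\{|F(z)-w|:\ z\in\overline\Omega,\ |f^{n+1}(z)|\le e^{-2h}\}.$$
The minimum is over a compact subset of $\mathbb D$ containing $z_0$. Thus $0<\mu_{n+1}\le\mu_n\le\epsilon'$.

A minimizer $z$ lies in $\Omega$, because $\epsilon'<\epsilon$. By the minimum modulus principle it satisfies $|f^{n+1}(z)|=e^{-2h}$. So $z=\phi(t_0)$ for an $n$-chart $\phi$ and some $t_0\in\Sigma$. For large $n$, (6) gives $\phi(V')\subset U_1$, and then (9) gives $\phi(V)\subset\Omega$.

On $\phi(V)$ we have $|f^{n+1}|<e^{-h}$. By (1), $|f^{n+N+1}|\le e^{-2h}$ there, for some $N$ independent of $n$. Lemma 9 now gives
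$$c_0|a_n|\le\mu_n-\mu_{n+N}$$
for all large dominant $n$. The right sides have sum at most $N\epsilon'$, which contradicts (7).

So $F$ takes the value $w$ in every cap, and hence infinitely often in every cap. ∎

## 6. Proof of Theorem 1(c)

We have $F=G\circ f$ with $G=\sum a_nf^{n-1}$. So we need an inner function $f$ that omits $G^{-1}(K)$, a set which itself depends on $f$. We obtain it as a fixed point.

For a domain $\Omega\subset\mathbb D$ containing $0$, let $\pi_\Omega:\mathbb D\to\Omega$ be the universal covering with $\pi_\Omega(0)=0$ and $\pi_\Omega'(0)>0$. By lifting and Schwarz's lemma, every holomorphic $\psi:\mathbb D\to\Omega$ with $\psi(0)=0$ satisfies
$$|\psi'(0)|\le\pi_\Omega'(0),\qquad\text{and }\psi'(0)=\pi_\Omega'(0)\text{ only if }\psi=\pi_\Omega.\tag{10}$$

Let $\lambda_0=\pi_{\mathbb D\setminus\{1/2\}}'(0)<1$. Let $\mathcal X$ be the set of holomorphic $g:\mathbb D\to\mathbb D$ with $g(0)=0$ and $|g'(0)|\le\lambda_0$. It is convex, and compact for locally uniform convergence.

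Inequality (1) holds for all $g\in\mathcal X$ with $\theta=(1+\lambda_0)/2$. Hence the series of iterates
$$G_g=\sum_{n\ge1}a_ng^{n-1}$$
converges locally uniformly, uniformly in $g$, and $g\mapsto G_g$ is continuous. Note that $G_g(0)=0\notin K$.

The set $E_g=\{1/2\}\cup G_g^{-1}(K)$ is polar and relatively closed in $\mathbb D$. (If $G_g$ is constant, the preimage is empty.) So $\Omega_g=\mathbb D\setminus E_g$ is a domain containing $0$. Define $\Phi(g)=\pi_{\Omega_g}$. By (10), $\Phi$ maps $\mathcal X$ into itself.

*The map $\Phi$ is continuous.* Let $g_j\to g$, and let $\psi$ be a subsequential limit of $\Phi(g_j)$. The functions $\Phi(g_j)$ omit $1/2$, the functions $G_{g_j}\circ\Phi(g_j)$ omit $K$, and all of them vanish at $0$. By Hurwitz's theorem $\psi$ omits $1/2$ and $G_g\circ\psi$ omits $K$. This remains true if either limit is constant, since that constant is $0$. So $\psi$ maps $\mathbb D$ into $\Omega_g$.

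Conversely, fix $r<1$. Since $K$ is closed, the compact set $\Phi(g)(r\overline{\mathbb D})$ lies in $\Omega_{g_j}$ for large $j$. By (10), $\Phi(g_j)'(0)\ge r\,\Phi(g)'(0)$. Hence $\psi'(0)\ge\Phi(g)'(0)$, and (10) gives $\psi=\Phi(g)$. This proves continuity.

By the Schauder–Tychonoff theorem there is $f\in\mathcal X$ with $f=\Phi(f)$. It is nonconstant and omits $1/2$, so it is not a rotation.

A radial limit of the covering map $f$ cannot lie in $\Omega_f$, so it lies in $\mathbb T\cup E_f$. Since $E_f$ is polar, almost every radial limit lies in $\mathbb T$. Thus $f$ is inner. Finally, $f(\mathbb D)=\Omega_f$, so $F=G_f\circ f$ omits $K$. ∎

## 7. Proof of Proposition 3

Write $\mathcal H^\varphi_\infty$ for Hausdorff content, which has the same null sets as $\mathcal H^\varphi$. Put $N_1=1$, $a_1=1$ and $\epsilon_0=1$. We choose $0<\epsilon_j\le\epsilon_{j-1}/2$ and integers $L_j\ge2^j$ inductively, and set
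$$N_{j+1}=N_j+L_j,\qquad a_n=1/L_j\quad(N_j<n\le N_{j+1}).$$
Then $(a_n)$ lies in every $\ell^p$ with $p>1$, but not in $\ell^1$. Write $P_j=F_{N_j}$.

*Choice of $\epsilon_j$.* The function $P_j$ is rational, and it is nonconstant by Lemma 4. After removing short arcs around the zeros of $P_j'$, we can divide the rest of $\mathbb T$ into finitely many arcs on which $P_j$ is bi-Lipschitz. So for small $\epsilon_j$ the set
$$E_j'(w)=\{\xi\in\mathbb T:|P_j(\xi)-w|\le2\epsilon_j\}$$
has content at most $2^{-j}$ for every $w$.

*Choice of $L_j$.* Let $E_j=\{\xi\in\mathbb T:|P_{j+1}(\xi)-P_j(\xi)|>\epsilon_j\}$ and $\Theta=\max_{\mathbb T}|f'|$. Divide $\mathbb T$ into equal arcs, of length $t$ comparable to $\epsilon_j\Theta^{-N_{j+1}}$, on each of which $P_{j+1}-P_j$ varies by at most $\epsilon_j/2$. By Lemma 4, the arcs meeting $E_j$ have total measure at most $4\exp(-c\epsilon_j^2L_j)$. Hence
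$$\mathcal H^\varphi_\infty(E_j)\le C\exp(-c\epsilon_j^2L_j)\,\varphi(t)/t.$$
As $L_j\to\infty$ we have $\log(1/t)=O(L_j)$, so $\varphi(t)/t\le e^{o(L_j)}$. Choose $L_j$ so large that the content is at most $2^{-j}$.

Suppose that the series converges to $w$ at $\xi$, and that $\xi\notin E_j$ for all $j\ge J$. Then $|P_J(\xi)-w|\le\sum_{j\ge J}\epsilon_j\le2\epsilon_J$. So for every $J$, the set in the proposition is contained in $E_J'(w)\cup\bigcup_{j\ge J}E_j$. This has content at most $3\cdot2^{-J}$. ∎

## References

[BS] F. Bagemihl and W. Seidel, *Koebe arcs and Fatou points of normal functions*, Comment. Math. Helv. 36 (1961), 9–18.

[CFLQ] Y. Chen, X. Fu, Z. Lin and Y. Qiu, *Normal approximation for iterated inner functions*, arXiv:2604.16002.

[CL] E. F. Collingwood and A. J. Lohwater, *The Theory of Cluster Sets*, Cambridge University Press, 1966.

[D] R. Durrett, *Brownian Motion and Martingales in Analysis*, Wadsworth, 1984.

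[DN] J. J. Donaire and A. Nicolau, *Iterates of Blaschke products and Peano curves*, Int. Math. Res. Not.; arXiv:2111.09828.

[KS] S. Kakaroumpas and O. Soler i Gibert, *Preimages under linear combinations of iterates of finite Blaschke products*, arXiv:2311.02717.

[KT] P. Kumar and R. Tripathi, *Law of iterated logarithm for inner functions*, arXiv:2607.20164.

[KWW] J.-P. Kahane, M. Weiss and G. Weiss, *On lacunary power series*, Ark. Mat. 5 (1963), 1–26.

[LV] O. Lehto and K. I. Virtanen, *Boundary behaviour and normal meromorphic functions*, Acta Math. 97 (1957), 47–65.

[M] T. Murai, *The value-distribution of lacunary series and a conjecture of Paley*, Ann. Inst. Fourier 31 (1981), 135–156.

[N] A. Nicolau, *Convergence of linear combinations of iterates of an inner function*, arXiv:2103.07238.

[NS] A. Nicolau and O. Soler i Gibert, *A central limit theorem for inner functions*, Adv. Math. 401 (2022), 108318.

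[R] S. Rohde, *The boundary behavior of Bloch functions*, J. London Math. Soc. 48 (1993), 488–499.

[W] M. Weiss, *Concerning a theorem of Paley on lacunary power series*, Acta Math. 102 (1959), 225–238.
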